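\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short proof of continuity for the two-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha(u)=(u-1)^+-(-u-1)^+$. Korten and Moore proved that $\alpha(u)$ is continuous whenever $u$ is an $L^2_{loc}$ distributional solution of $u_t=\Delta\alpha(u)$. We give a short proof which does not use the continuity theorem of Caffarelli and Evans or any of its variants, and which requires only $u\in L^1_{loc}$.
\end{abstract}

\section{Introduction}

This paper concerns the two-phase Stefan problem
\begin{equation}\label{e1.1}
u_t=\Delta\alpha(u)
\end{equation}
in an open set $\Omega\subset\R^n\times\R$, $n\ge1$, where $\alpha(u)$ equals $u+1$, $0$ and $u-1$ on the ranges $u<-1$, $|u|\le1$ and $u>1$ respectively. Physically, $u$ is the enthalpy of a material which can melt and freeze, and $\alpha(u)$ is its temperature.

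Korten and Moore \cite{KM} proved that the temperature of an $L^2_{loc}$ distributional solution is continuous. They expected the same for $L^1_{loc}$ solutions, a case which Andreucci and Korten \cite{AK} had settled when $u\ge0$. We will give a direct proof which covers $L^1_{loc}$ solutions of arbitrary sign.

The existing proof has two parts. In \cite{KM} it is shown that $\alpha(u)$ is locally bounded, with derivatives in $L^2_{loc}$. This involves solving regularized boundary value problems and identifying their limit with the given solution. Continuity is then quoted from Caffarelli and Evans \cite{CE}, DiBenedetto \cite{DiB}, Sacks \cite{S} or Ziemer \cite{Z}, and this second part is a substantial theorem in itself. It is usually proved by reducing the oscillation from one scale to the next, under each of two alternatives. The later proof of Baroni, Kuusi and Urbano \cite{BKU}, for instance, combines the weak Harnack inequality, a logarithmic estimate and two De Giorgi iterations.

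We replace both parts by three integrations by parts. There are no approximate problems, no alternatives and no iteration. The main point is the exact identity $(\Delta-\partial_t)\alpha(u)^2=2|\nabla\alpha(u)|^2$. It forces the rescalings of $\alpha(u)$ about \emph{every} point to approach a constant in the mean, along a sequence, and a single level set estimate makes the approach uniform. On the other hand, we treat only the Laplacian and derive no modulus of continuity; for more general equations and for moduli see \cite{BKU} and \cite{GL}.

The individual devices have earlier sources. Integration of the Stefan problem in time is the Baiocchi--Duvaut transformation \cite{Du}. We combine it with Nirenberg's difference quotients and a local form of the classical monotonicity computation which appears in \cite[(2.14)]{KM}. That $|\alpha(u)|$ is subcaloric is shown in \cite{KM}, and the weighted energy bound \eqref{e3.2} is familiar from two-phase monotonicity formulas (see \cite{CS}). Theorem~\ref{T:4.1} is a version of the De Giorgi lemma used in the earlier continuity proofs, and we prove it by the level set method of Stampacchia \cite{St} and of Ladyzhenskaya and Ural'tseva \cite{LU}. Passing from averages to pointwise limits is in the spirit of \cite{Z}, and of Liao \cite{L}, who uses De Giorgi lemmas in this way at Lebesgue points.

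By a \emph{solution} of \eqref{e1.1} we mean a function $u\in L^1_{loc}(\Omega)$ such that
\[
\iint_\Omega \bigl(u\varphi_t+\alpha(u)\Delta\varphi\bigr)\,dx\,dt=0
\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\]

\begin{theorem}\label{T:1.1}
If $u\in L^1_{loc}(\Omega)$ is a solution of \eqref{e1.1}, then $\alpha(u)$ agrees a.e.\ with a function continuous on $\Omega$.
\end{theorem}

Nothing of the kind holds for $u$ itself, since every measurable $u=u(x)$ with $|u|\le1$ is a solution.

Besides the basic properties of Sobolev functions, we use three standard facts. Let $\Gamma(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$, and $\Gamma=0$ for $t\le0$.
\begin{enumerate}
\item[(a)] If $f\in L^1(\R^{n+1})$ has compact support and a distribution $v$ satisfies $v_t-\Delta v=f$ in an open set, then $v-\Gamma*f$ is smooth there. (Distributional solutions of the heat equation are smooth \cite[\S4.4]{H}.)
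\item[(b)] If also $f\in L^2$, then $\Gamma*f$, its first derivatives and its second space derivatives are in $L^2_{loc}$. (This follows from Plancherel's theorem, since $e^{-t}\Gamma$ has Fourier transform $(1+i\tau+|\xi|^2)^{-1}$.)
\item[(c)] For $g\in H^1(\R^n)$, the Gagliardo--Nirenberg inequality \cite{N} holds:
\[
\int|g|^{2+4/n}\le C\Bigl(\int g^2\Bigr)^{2/n}\int|\nabla g|^2 .
\]
\end{enumerate}

Section 2 shows that $\alpha(u)$ has first derivatives in $L^2_{loc}$. Section 3 treats $\alpha(u)^2$ and the rescalings. Section 4 contains the level set estimate and the proof of Theorem~\ref{T:1.1}.

From now on we write
\[
w=\alpha(u),\qquad \mu=u-w,
\]
so that $|\mu|\le1$, and $\mu=\operatorname{sgn}w$ wherever $w\ne0$. The symbols $\nabla$ and $\Delta$ refer to $x$ only, while $H^1(\Omega)$ involves all the variables $z=(x,t)$. A cylinder is the product of an open ball and an open time interval, and $Q=B(0,1)\times(-1,0)$. The value of $C$ may change at each occurrence.

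\section{Energy Estimates}

We obtain the derivatives of $w$ by comparing a time primitive of $w$ with its translates.

\begin{theorem}\label{T:2.1}
If $u$ is a solution in $\Omega$, then $w\in H^1_{loc}(\Omega)$. Moreover, for every cylinder $D\Subset\Omega$ and every $\zeta\in C_0^\infty(D)$,
\begin{equation}\label{e2.1}
\iint\zeta^2w_t^2\le\iint\bigl(2|\zeta\zeta_t|+4|\nabla\zeta|^2\bigr)|\nabla w|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Write $D=B\times(t_1,t_2)$ and put $W(x,t)=\int_{t_1}^t w(x,s)\,ds$. By \eqref{e1.1}, $(u-\Delta W)_t=0$, so $u-\Delta W$ is a distribution in $x$ alone. Cutting it off near $\partial B$ and convolving with the fundamental solution of $\Delta$, we find a distribution $F(x)$ with $\Delta F=u-\Delta W$ on a slightly smaller ball. Shrink $D$ accordingly, keeping the support of $\zeta$ inside. Then $U=W+F$ satisfies
\[
U_t=w,\qquad \Delta U=u\qquad\text{in }D.
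\]
Thus $U_t-\Delta U=-\mu$ is bounded. By (a) and (b), $U$, $U_t$, $\nabla U$ and $\nabla^2U$ belong to $L^2_{loc}(D)$.

Let $e$ be a coordinate vector of $\R^{n+1}$, and for small $h$ set $V(z)=U(z+he)-U(z)$. Then $\Delta V$ is an increment of $u$, and $V_t$ is the corresponding increment of $\alpha(u)$. Since $\alpha$ is nondecreasing and $1$-Lipschitz, $V_t^2\le V_t\Delta V$. Hence
\[
\iint\zeta^2V_t^2\le\iint\zeta^2V_t\Delta V
=\iint\zeta\zeta_t|\nabla V|^2-2\iint\zeta V_t\,\nabla\zeta\cdot\nabla V .
\]
The equality is integration by parts when $V$ is smooth. It extends to our $V$ by mollification, since it involves only $V_t$, $\nabla V$ and $\Delta V$. The last term is at most $\frac12\iint\zeta^2V_t^2+2\iint|\nabla\zeta|^2|\nabla V|^2$ in absolute value, so
\begin{equation}\label{e2.2}
\iint\zeta^2\Bigl|\frac{w(z+he)-w(z)}{h}\Bigr|^2
\le\iint\bigl(2|\zeta\zeta_t|+4|\nabla\zeta|^2\bigr)\Bigl|\frac{\nabla V}{h}\Bigr|^2 .
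\end{equation}
If $e$ is a space direction, the right side stays bounded as $h\to0$, because $\nabla^2U\in L^2_{loc}$. As $D$ and $\zeta$ are arbitrary, $\nabla w\in L^2_{loc}(\Omega)$. Now let $e$ be the time direction. Since $(\nabla U)_t=\nabla w$, we have $\nabla V/h\to\nabla w$ in $L^2_{loc}$, and \eqref{e2.2} gives both $w_t\in L^2_{loc}(\Omega)$ and \eqref{e2.1}.
\end{proof}

By density, the equation $w_t-\Delta w=-\mu_t$ now takes the form
\begin{equation}\label{e2.3}
\iint\bigl(w_tf+\nabla w\cdot\nabla f\bigr)=\iint\mu f_t
\end{equation}
for all $f\in H^1(\Omega)$ with compact support. The derivatives of a Sobolev function vanish a.e.\ on its zero set, so we also have
\begin{equation}\label{e2.4}
\mu w=|w|,\qquad \mu w_t=|w|_t\qquad\text{a.e.}
\end{equation}

\section{$\alpha(u)^2$ is subcaloric}

\begin{theorem}\label{T:3.1}
If $u$ is a solution in $\Omega$, then in the sense of distributions
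\begin{equation}\label{e3.1}
(\Delta-\partial_t)w^2=2|\nabla w|^2 .
\end{equation}
Furthermore, $w$ is locally bounded, and for every cylinder $D\Subset\Omega$ and every $z_0\in D$,
\begin{equation}\label{e3.2}
P(z_0):=\iint_D\Gamma(z_0-z)|\nabla w(z)|^2\,dz<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Take $f=w\eta$ in \eqref{e2.3}, with $\eta\in C_0^\infty(\Omega)$. By \eqref{e2.4}, $\mu f_t=(|w|\eta)_t$, so the right side vanishes. What remains is \eqref{e3.1}.

By \eqref{e3.1} and (a), $w^2+2P$ agrees a.e.\ in $D$ with a smooth function $H$. Both terms are nonnegative, so $w^2\le H$ and $2P\le H$ a.e. In particular $w$ is locally bounded. Given $z_0\in D$, choose $z_j\to z_0$ with $2P(z_j)\le H(z_j)$. Since $\Gamma$ is continuous away from the origin, Fatou's lemma gives $2P(z_0)\le H(z_0)$.
\end{proof}

Given $z_0=(x_0,t_0)\in\Omega$ and small $r>0$, put
\[
w^{(r)}(x,t)=w(x_0+rx,\,t_0+r^2t).
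\]
The same rescaling of $u$ is again a solution of \eqref{e1.1}, with temperature $w^{(r)}$.

\begin{theorem}\label{T:3.2}
For every $z_0\in\Omega$ there are a constant $a$ and a sequence $r\to0$ along which $w^{(r)}\to a$ in $L^1(Q)$.
\end{theorem}

\begin{proof}
A change of variables and \eqref{e3.2} show that, as $r\to0$,
\[
\iint_Q\Gamma(-z)|\nabla w^{(r)}|^2\,dz
=\iint_{B(x_0,r)\times(t_0-r^2,t_0)}\Gamma(z_0-z)|\nabla w|^2\,dz\longrightarrow0 .
\]
As $\Gamma(-z)$ is positive and continuous on $Q$, we get $\nabla w^{(r)}\to0$ in $L^2_{loc}(Q)$. By \eqref{e2.1}, also $\partial_tw^{(r)}\to0$ in $L^2_{loc}(Q)$. The $w^{(r)}$ are uniformly bounded by Theorem~\ref{T:3.1}, so by Rellich's theorem a sequence of them converges in $L^1_{loc}(Q)$, and hence in $L^1(Q)$. All first derivatives of the limit vanish, so it is constant.
\end{proof}

\section{$\alpha(u)$ is continuous}

We show that if $w$ is close to a constant in the mean on $Q$, then it is uniformly close to that constant near the center of the top of $Q$.

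\begin{theorem}\label{T:4.1}
Let $M>0$, let $u$ be a solution in $Q$ with $|w|\le M$, and let $|a|\le M$. There is a constant $C$, depending only on $n$ and $M$, such that
\begin{equation}\label{e4.1}
|w(x,t)-a|\le3M\bigl(|x|^2+|t|\bigr)+C\|w-a\|_{L^1(Q)}^{1/(n+3)}
\qquad\text{a.e.\ in }Q.
\end{equation}
\end{theorem}

\begin{proof}
Since $-u$ is also a solution, it is enough to bound $w-a$ from below. For $s\ge0$ define, on $Q$,
\[
\psi=a-s-3M\bigl(|x|^2-t\bigr),\qquad g=(\psi-w)^+,\qquad A_s=\{g>0\}.
\]
Then $0\le g\le2M$, and $g=0$ where $|x|^2+|t|\ge2/3$. We claim that
\begin{equation}\label{e4.2}
\esssup_{-1<t<0}\int g(x,t)^2\,dx+\iint_Q|\nabla g|^2\le C|A_s| .
\end{equation}

Let $\theta(t)$ be smooth and nonincreasing, with $0\le\theta\le1$ and $\theta=0$ near $t=0$. Then $f=\theta g$ is admissible in \eqref{e2.3}. Substituting $w=\psi-g$ on $A_s$ and integrating by parts, we obtain
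\begin{equation}\label{e4.3}
\iint\Bigl(-\tfrac12\theta'g^2+\theta|\nabla g|^2\Bigr)
=\iint\theta g\,(\psi_t-\Delta\psi)-\iint\mu\,(\theta g)_t=I+II .
\end{equation}
Since $\psi_t-\Delta\psi=3M(2n+1)$, we have $I\le C|A_s|$. For $II$, put $G=|\psi|-|\psi-g|\in H^1_{loc}(Q)$. Off $A_s$, the functions $g$ and $G$ and their derivatives vanish a.e. On $A_s$ we have $G=|\psi|-|w|$, so by \eqref{e2.4}, a.e.\ on $A_s$,
\[
G-\mu g=|\psi|-\mu\psi\ge0,\qquad G_t-\mu g_t=|\psi|_t-\mu\psi_t\le6M .
\]
Adding $\iint(\theta G)_t=0$ to $II$, and recalling that $\theta'\le0$, we find
\[
II=\iint\theta'(G-\mu g)+\iint\theta\,(G_t-\mu g_t)\le6M|A_s| .
\]
Now \eqref{e4.2} follows from \eqref{e4.3} on letting $\theta$ tend to the characteristic function of $\{t<\tau\}$, for a.e.\ $\tau\in(-1,0)$.

Set $m(s)=\iint_Qg$ and $q=2+4/n$. Integrating (c) in time and using \eqref{e4.2} gives $\|g\|_{L^q(Q)}\le C|A_s|^{1/2}$. By H\"older's inequality,
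\[
m(s)\le C|A_s|^{\frac12+1-\frac1q}=C|A_s|^{\frac{n+3}{n+2}} .
\]
But $m(s)=\int_s^\infty|A_\sigma|\,d\sigma$, so $m$ is Lipschitz and $m'(s)=-|A_s|$ a.e. Therefore
\[
\bigl(m^{1/(n+3)}\bigr)'\le-1/C\qquad\text{a.e.\ on the interval where }m>0,
\]
and so $m(s)=0$ for $s\ge C\,m(0)^{1/(n+3)}$. For such $s$ we have $w\ge\psi$ a.e. Since $m(0)\le\|w-a\|_{L^1(Q)}$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1.1}]
Fix $z_0\in\Omega$, and choose $M>0$ with $|w|\le M$ a.e.\ near $z_0$. Let $a$ and the sequence $r\to0$ be given by Theorem~\ref{T:3.2}; then $|a|\le M$. To reach times later than $t_0$, we apply Theorem~\ref{T:4.1} to the translate $w^{(r)}(x,t+r)$. Its distance from $a$ in $L^1(Q)$ is at most
\[
\delta_r=\|w^{(r)}-a\|_{L^1(Q)}+2M|B(0,1)|\,r,
\]
which tends to $0$ along the sequence. For small $r$, \eqref{e4.1} gives
\[
|w^{(r)}-a|\le9Mr+C\delta_r^{1/(n+3)}\qquad\text{a.e.\ in }B(0,r)\times(-r,r).
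\]
Write $a=a(z_0)$. We have shown that for each $\varepsilon>0$ there is an open neighborhood $N$ of $z_0$ on which $|w-a(z_0)|\le\varepsilon$ a.e. Thus $a(z_0)$ is the essential limit of $w$ at $z_0$, for every $z_0\in\Omega$. It follows that $|a(z)-a(z_0)|\le\varepsilon$ for all $z\in N$, so the function $a$ is continuous. It agrees with $w$ at every Lebesgue point of $w$, hence almost everywhere.
\end{proof}

\noindent{\bf Remark.} The energy estimates of \cite[Theorem 2.1]{KM} are also recovered. If $\omega\Subset\tilde\omega\Subset\Omega$ are cylinders, then testing \eqref{e3.1} with a cutoff function and applying \eqref{e2.1} gives
\[
\iint_\omega\bigl(|\nabla w|^2+w_t^2\bigr)\le C\iint_{\tilde\omega}w^2\le C\iint_{\tilde\omega}u^2,
\]
with $C$ depending only on $\omega$ and $\tilde\omega$.

\end{document}
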